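\documentclass[aps,amsmath,amssymb,nofootinbib,onecolumn,10pt]{revtex4}
\usepackage{bm}

\begin{document}

\title{Gravitational Waves from Preheating with Arbitrary Propagation Speed:\\ Monotonicity and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of $\lambda\phi^4$ preheating indicate that a gravitational-wave (GW) speed $c_T<1$ raises the GW spectrum, while $c_T>1$ lowers it at low frequency and raises it at high frequency. We derive this pattern for every $c_T>0$, for any short nonlinear burst that leaves behind free scalar waves which are either massless, with arbitrary statistics, or Gaussian. The low-frequency spectrum is a strictly decreasing function of $c_T$ on the whole half-line. For $c_T>1$ we find the optimal state-independent bounds on its suppression. At $c_T=1.1$, soft subhorizon modes lose at least $27\%$ of their power for massless waves and at least $17\%$ for massive Gaussian waves.
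\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Inflation can end with a resonant transfer of energy from the inflaton to inhomogeneous scalar fields~\cite{Traschen,Kofman}. This stage, called preheating, emits a stochastic background of gravitational waves (GWs)~\cite{Khlebnikov,Easther,Dufaux}. The GW speed $c_T$ is known to be very close to the speed of light today~\cite{Abbott}, but that measurement does not apply at the end of inflation. It is therefore natural to ask how the background depends on $c_T$.

Wang and Huang~\cite{Wang} addressed this question by simulating the potential $\lambda\phi^4/4+g^2\phi^2\chi^2/2$ at $g^2/\lambda=120$. Compared with general relativity (GR), their spectrum is higher for $c_T=0.9$. For $c_T=1.1$ it is lower at low frequency and higher at high frequency. They did not identify a mechanism, and their simulations leave open whether the pattern holds in other models.

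Several related mechanisms are known. Dufaux et al.~\cite{Dufaux} showed that free scalar waves give no sustained emission in GR. For $c_T<1$ there is gravitational Cherenkov radiation~\cite{Moore,Kimura,Dong}. The closest analytic work is that of Delgado et al.~\cite{Delgado}, who computed the Cherenkov background of a thermal scalar gas from a Boltzmann equation without the Bose factor. For $c_T>1$ two quanta can merge into one graviton. The same kinematics occurs in GW production by sound waves~\cite{Hindmarsh} and, in reverse, in GW decay~\cite{Creminelli}. Scalar-induced GWs with $c_T\ne1$ were studied in Ref.~\cite{Li}. In GR, the low-frequency radiation of suddenly created particles follows from the soft graviton factor~\cite{Weinberg65,Allen,Blas}.

An additional emission channel can only add power, so rate calculations cannot explain the suppression seen in Ref.~\cite{Wang}. Here we keep the full amplitude, including its nonresonant part, the expansion of the universe and the non-Gaussian correlations left by preheating. Our main results are that the low-frequency spectrum decreases strictly with $c_T$ for all $c_T>0$, and that its suppression for $c_T>1$ obeys optimal bounds. We also prove a resonant emission law for nonthermal, non-Gaussian states, uniformly in the wave number. Together these give all three features of the observed pattern.

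Section~\ref{sec:model} defines the model and lists the assumptions. Section~\ref{sec:results} contains the derivations and results, and section~\ref{sec:sum} discusses their scope.

We set $\hbar$ and the speed of light to one. The fields are classical random fields, as on the lattice. For a statistically homogeneous $Z$ we define $\|Z\|$ by $\langle Z(\bm k)Z^*(\bm k')\rangle=(2\pi)^3\delta(\bm k-\bm k')\|Z\|^2$. Wave numbers lie in a fixed but arbitrary range $0<k\le k_{\max}$, and $C$ denotes constants independent of $k$ and of the Hubble rate.

\section{The Model}
\label{sec:model}

We take a flat radiation-dominated universe, as is appropriate for quartic potentials. Let $\tau$ be conformal time, with $\tau=0$ at the end of the violent stage of preheating, which we call the burst. Then
\begin{equation}
a=1+H_*\tau,\qquad H_*^2=\frac{8\pi G_N}{3}\rho_* .
\end{equation}
Let $X_a$ be the inhomogeneous part of the $a$th scalar field, multiplied by the scale factor. As in Ref.~\cite{Wang}, only the gradient term of the tensor equation is modified, and the back-reaction of GWs on the scalars is omitted:
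\begin{equation}
\label{eq:eom}
(\partial_\tau^2+c_T^2k^2)(ah_\lambda)=\frac{16\pi G_N}{a}S_\lambda,\qquad
S_\lambda(\bm k,\tau)=\sum_a\int\frac{d^3p}{(2\pi)^3}\,\frac{p_\perp^2}{2}e^{-i\lambda\varphi}X_a(\bm p)X_a(\bm q).
\end{equation}
Here $\lambda=\pm2$ is the helicity, $\bm q=\bm k-\bm p$, $(\theta,\varphi)$ are the polar angles of $\bm p$ about $\bm k$, and $p_\perp=p\sin\theta$. The polarization tensors have unit norm.

The retarded solution obeys $\partial_\tau(ah_\lambda)=16\pi G_N\int^\tau d\tau'\cos[c_Tk(\tau-\tau')]S_\lambda/a$. We insert it in $\rho_{\rm GW}=\langle\dot h_{ij}\dot h_{ij}\rangle/32\pi G_N$ and average over oscillations at late times. The fraction of the critical density per $\ln k$ is
\begin{equation}
\label{eq:Omega}
\Omega(k,c_T)=\frac{3H_*^2k}{4\pi^2\rho_*^2}\,\Pi(k,c_T),\qquad
\Pi=\sum_\lambda\|Z_\lambda\|^2,\qquad
Z_\lambda=k\int\frac{d\tau}{a}\,e^{ic_Tk\tau}S_\lambda .
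\end{equation}
We used that $\Pi$ is even in $c_T$, by reality and isotropy. For $c_T=1$ this is the formula of Ref.~\cite{Dufaux}.

We make three assumptions.

\begin{enumerate}
\item[(A1)] For $\tau<0$ the dynamics is arbitrary, subject to $\int_{\tau<0}d\tau\,\|S_\lambda\|/a\le C$. This says that the effective duration of the burst is set by the field theory and not by the Hubble time.

\item[(A2)] For $\tau>0$ the $X_a$ are free waves with frequencies $E=(p^2+m_a^2)^{1/2}$ and speeds $v=p/E$. The constants $m_a\ge0$ represent comoving effective masses, such as $m_\chi^2=g^2\langle a^2\phi^2\rangle$. This is the free-wave description of the stage after preheating used in Ref.~\cite{Dufaux}, with constant masses.

\item[(A3)] At $\tau=0$ the fields are statistically homogeneous and isotropic, and not all zero. The power spectra and connected four-point spectra of $(X_a,\partial_\tau X_a)$ are continuous and fall faster than any power of the momenta. Two-point correlations between different fields vanish, as they do for $\phi$ and $\chi$ by the symmetry $\chi\to-\chi$. The four-point spectra need not be small.
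\end{enumerate}

Preheating takes place far inside the horizon, so we study $H_*\to0$ with $\rho_*$ and the state at $\tau=0$ fixed. The ratio
\begin{equation}
\xi=k/H_*
\end{equation}
may be large or small. For the low-frequency results we also assume one of the following:

\begin{enumerate}
\item[(M)] all $m_a$ vanish, and the statistics is arbitrary;
\item[(G)] the state at $\tau=0$ is Gaussian, and the masses are arbitrary.
\end{enumerate}

We show below that this alternative cannot simply be dropped.

For $s=\pm$ define $\beta_a^s(\bm p)=(EX_a+is\,\partial_\tau X_a)/2$ at $\tau=0$, so that $X_a=\sum_s\beta_a^se^{-isE\tau}/E$ afterwards. Then
\begin{equation}
\|\beta_a^\pm\|^2=N_a(p)=\tfrac12E\,n_a(E),\qquad
\langle\beta_a^+(\bm p)\beta_a^+(\bm p')\rangle=(2\pi)^3\delta(\bm p+\bm p')M_a(p),
\end{equation}
where $n_a$ is the occupation number and $|M_a|\le N_a$. Let $E'$ be the frequency at momentum $\bm q$. The integral over $\tau>0$ gives
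\begin{eqnarray}
\label{eq:Z}
Z_\lambda&=&Z_\lambda^{\rm burst}+\sum_{a,s,s'}\int\frac{d^3p}{(2\pi)^3}\,u_{ss'}\,\beta_a^s(\bm p)\beta_a^{s'}(\bm q),\\
u_{ss'}&=&V\,F_\xi(\Delta_{ss'}),\qquad V=\frac{p_\perp^2e^{-i\lambda\varphi}}{2EE'},\qquad \Delta_{ss'}=c_T-\frac{sE+s'E'}{k},\\
\label{eq:F}
F_\xi(y)&=&\int_0^\infty\frac{e^{iyx}\,dx}{1+x/\xi}=\int_0^\infty\frac{e^{-t}\,dt}{t/\xi-iy}.
\end{eqnarray}
By (A1), $\|Z_\lambda^{\rm burst}\|\le Ck$. Note also that $|V|\le1/2$ and $u_{ss'}(\bm p)=u_{s's}(\bm q)$.

\section{Analytic Calculation and Results}
\label{sec:results}

\noindent\textit{Basic estimates.}
By Eq.~(\ref{eq:F}), $F_\xi(y)=\xi F_1(\xi y)$ and $|F_\xi(y)|\le1/|y|$, and the singularity at $y=0$ is logarithmic. Hence $\int|F_\xi|^rdy$ is a finite multiple of $\xi^{r-1}$ for every $r>1$. For $r=2$ it equals $2\pi\xi$, by Plancherel's theorem.

Let $w=(1+p)^{-4}$. We have $d^3p=EE'\,dE\,dE'\,d\varphi/k$ and $E'\le E+k$, and at fixed $E$ we have $dE'=k\,|d\Delta_{ss'}|$. Therefore
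\begin{equation}
\label{eq:Lr}
\int d^3p\;w\,|F_\xi(\Delta_{ss'})|^r\le C_r\,\xi^{r-1},\qquad r>1 .
\end{equation}
The power of the integral in Eq.~(\ref{eq:Z}) consists of Wick pairings and a connected part. By (A3), for any kernel $u$,
\begin{equation}
\label{eq:form}
|\text{Wick part}|\le C\sum\int d^3p\,w|u|^2,\qquad
|\text{connected part}|\le C\Big(\sum\int d^3p\,w|u|\Big)^2 .
\end{equation}
Since $w$ is integrable, the power is continuous in $u\in L^2(w\,d^3p)$, uniformly in $k$. This also justifies extending the time integral to infinity.

Next put $E_\pm=E\pm E'$. Eliminating $p\cos\theta=(k^2+E_+E_-)/2k$ gives
\begin{equation}
\label{eq:kin}
p_\perp^2+m_a^2=\frac{(E_+^2-k^2)(k^2-E_-^2)}{4k^2},\qquad |E_-|\le k\le E_+ .
\end{equation}
Together with $4EE'=E_+^2-E_-^2$, this yields
\begin{equation}
\label{eq:null}
|V|\le\frac{k^2-E_-^2}{2k^2}\le1-\frac{|E_-|}{k},\qquad
|V|\le\frac{E_+^2-k^2}{2E_+^2}\le\frac{E_+}{k}-1 .
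\end{equation}
At $c_T=1$ we thus have $|u_{ss'}|\le1$ for all signs, and
\begin{equation}
\label{eq:GR}
\Pi(k,1)\le C .
\end{equation}
This is a quantitative form of the no-go theorem of Ref.~\cite{Dufaux}.

\medskip
\noindent\textit{Resonant emission.}
Fix $c_T>0$ and let $\xi\to\infty$. H\"older's inequality and Eq.~(\ref{eq:Lr}) with $r=4/3$ give $\int w|u|=O(\xi^{1/4})$, so the connected part is $O(\xi^{1/2})$. The Wick part is $O(\xi)$, so the terms involving the burst are also $O(\xi^{1/2})$.

The two Wick pairings are equal. Consider first a term $u_{ss'}u^*_{\tilde s\tilde s'}$ with different pairs of signs, and choose $0<\delta<\min(c_T,1/2)$. The region where $|\Delta_{ss'}|$ or $|\Delta_{\tilde s\tilde s'}|$ exceeds $\delta$ contributes $O(\xi^{1/4}/\delta)$. If both signs differ, this region is everything, because the two $\Delta$'s add up to $2c_T$. If one sign differs, then $\min(E,E')\le\delta k$ in the remaining region. There $\max(E,E')\ge k/2$ and $|V|\le\delta$, so the contribution is $O(\delta^2\xi)$. As $\delta$ is arbitrary, all these terms are $o(\xi)$.

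In the terms with equal pairs of signs we absorb the signs into $E$ and $E'$ and set $y=(E+E')/k$. Using Eq.~(\ref{eq:kin}), their sum over $a,s,s',\lambda$ is
\begin{equation}
\frac1{16\pi^2}\int_{-\infty}^\infty dy\,J(k,y)\,|F_\xi(c_T-y)|^2,
\end{equation}
where, with $[x]_+=\max(x,0)$,
\begin{equation}
\label{eq:J}
J(k,y)=\sum_a\int_{-\infty}^\infty dE\left[\frac{y^2-1}{4}\big(k^2-(2E-yk)^2\big)-m_a^2\right]_+^2n_a(|E|)\,n_a(|yk-E|).
\end{equation}
The bracket is $p_\perp^2$, which is at most $\min(E^2,E'^2)-m_a^2$. The integrand is therefore at most $C|E|N_a$. By dominated convergence, $J$ is bounded and continuous on $[0,k_{\max}]\times\mathbb R$. Since $|F_\xi|^2/2\pi\xi$ is an approximate delta function, we obtain the following.

\medskip
\noindent\textbf{Result 1.} \textit{Under (A1)--(A3), as $k/H_*\to\infty$, uniformly in $k\le k_{\max}$,}
\begin{equation}
\label{eq:res}
\Omega(k,c_T)=\frac{3H_*k^2}{32\pi^3\rho_*^2}\,\big[J(k,c_T)+o(1)\big].
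\end{equation}
\textit{Where $J>0$, the ratio $\Omega(k,c_T)/\Omega(k,1)$ grows at least in proportion to $k/H_*$.}

\medskip
The leading term depends only on the occupation numbers, however non-Gaussian the state is. Suppose that all $n_a$ are positive. For $c_T<1$ the bracket is positive at large $|E|$, so $J>0$ for all $k\ge0$. This is Cherenkov emission, with the same vertex and kinematics as in Ref.~\cite{Delgado}. For $c_T>1$ the process is pair annihilation, and $J>0$ exactly when
\begin{equation}
k>k_{\rm th}=\frac{2\min_am_a}{\sqrt{c_T^2-1}} .
\end{equation}

As an example, let one massless field with $n\propto e^{-E/\Theta}$ carry all the energy. With $\kappa=k/\Theta$, the leading term is
\begin{equation}
\Omega=\frac{\pi}{192}\frac{H_*}{\Theta}(c_T^2-1)^2\times
\begin{cases}
\kappa^2(\kappa^2+3\kappa+3)\,e^{-\kappa},&c_T<1,\\[2pt]
\kappa^7e^{-c_T\kappa}/15,&c_T>1.
\end{cases}
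\end{equation}

\medskip
\noindent\textit{The low-frequency limit.}
Now let $k\to0$ while $k/H_*$ tends to a finite $\xi>0$. The burst term vanishes. Almost everywhere, $u_{++}$ and $u_{--}$ tend to zero, and
\begin{equation}
\label{eq:U}
u_{+-}\to U_\lambda=\frac{v^2}{2}\sin^2\theta\,e^{-i\lambda\varphi}\,F_\xi(c_T-v\cos\theta).
\end{equation}
Equation~(\ref{eq:Lr}) with $r=4$ makes $|u|^2$ uniformly integrable, so these limits hold in $L^2(w\,d^3p)$.

If $c_T\ge1$ and all masses are positive, the limit $\xi=\infty$ is also allowed, at any rate of approach, with $F_\infty(y)=i/y$. In that case $|u_{+-}|\le1$ by Eq.~(\ref{eq:null}), and $|u_{++}|,|u_{--}|\le k/2m_a$ for $c_Tk<m_a$, so dominated convergence applies. For $\xi=\infty$ and $c_T=1$, $U_\lambda$ is the soft factor of Ref.~\cite{Weinberg65}.

The terms $(+-)$ and $(-+)$ are equal, so the surviving amplitude is $\sum_a\int d^3p\,U_\lambda I_a/(2\pi)^3$ with $I_a=2\beta_a^+(\bm p)\beta_a^-(\bm q)$. This $I_a$ is the fluctuation of the energy carried by quanta of momentum $\bm p$. As $k\to0$ its covariance becomes
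\begin{equation}
\label{eq:cov}
4\delta_{ab}(2\pi)^3\big[N_a^2\,\delta(\bm p-\bm p')+|M_a|^2\delta(\bm p+\bm p')\big]+T_{ab}(\bm p,\bm p'),
\end{equation}
where $T_{ab}$ is the connected part. This kernel is rotation invariant. It is also positive semidefinite, being a limit of covariances.

In case (G), $T_{ab}=0$ and different shells $|\bm p|$ are uncorrelated. On each shell the covariance is diagonal in spherical harmonics, with weight
\begin{equation}
\label{eq:Cl}
dC_\ell=4\big[N_a^2+(-1)^\ell|M_a|^2\big]\frac{p^2dp}{(2\pi)^3}\ge0 .
\end{equation}
Summing over $a$, we regard this as a measure $dC_\ell(v)$ on speeds.

In case (M), $U_\lambda$ depends only on the direction of $\bm p$. We can therefore integrate Eq.~(\ref{eq:cov}) over $|\bm p|$ and $|\bm p'|$ and sum over fields. The result is a positive rotation-invariant operator on the sphere, with eigenvalues $C_\ell\ge0$. In this case $dC_\ell(v)$ is a mass $C_\ell$ at $v=1$. The contribution of $T_{ab}$ to $C_\ell$ tends to zero at large $\ell$, because its kernel is bounded. So in both cases the weight is nonzero for all large even $\ell$.

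To find the multipoles of $U_\lambda$, integrate by parts twice in $\mu=\cos\theta$, using $[(1-\mu^2)^2P_\ell'']''=\frac{(\ell+2)!}{(\ell-2)!}P_\ell$ and $\int_{-1}^1P_\ell e^{-ix\mu}d\mu=2(-i)^\ell j_\ell(x)$. This gives the familiar tensor projection~\cite{Hu}
\begin{equation}
\int d\mu\,d\varphi\;Y_{\ell2}\sin^2\theta\,e^{-2i\varphi-ix\mu}=(-i)^{\ell-2}\sqrt{4\pi g_\ell}\;\frac{j_\ell(x)}{x^2},\qquad
g_\ell=(2\ell+1)\frac{(\ell+2)!}{(\ell-2)!}.
\end{equation}
The first integral in Eq.~(\ref{eq:F}) converges in $L^2(dy)$, so it may be exchanged with the angular integral. We find
\begin{equation}
\label{eq:L}
\Pi\to L(\xi,c_T)=2\pi\xi^2\sum_{\ell\ge2}g_\ell\int dC_\ell(v)\,v^4\left|A_\ell\Big(\frac{c_T}{v};v\xi\Big)\right|^2,\qquad
A_\ell(z;\eta)=\int_0^\infty\frac{e^{izx}j_\ell(x)}{x^2(x+\eta)}\,dx .
\end{equation}
The history of preheating enters only through the nonnegative weights $dC_\ell$, which do not depend on $c_T$.

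\medskip
\noindent\textit{Monotonicity.}
We now show that $|A_\ell(z;\eta)|$ decreases strictly on $z>0$, for all $\ell\ge2$ and $\eta>0$. The difficult range is $z<1$, where the integrand resonates. For $\eta\to\infty$ the question concerns moduli of Gegenbauer functions, whose monotonicity was studied by Durand~\cite{Durand}. Step 2 below is analogous to closure properties of generalized gamma convolutions~\cite{Bondesson}. The proof uses neither work.

Define
\begin{equation}
W_\ell(z)=\int_0^\infty e^{izx}\frac{j_\ell(x)}{x}\,dx,\qquad B_\ell(z)=\int_0^\infty e^{izx}\frac{j_\ell(x)}{x^2}\,dx .
\end{equation}
The functions $W_\ell$, $B_\ell$ and $A_\ell$ are transforms of integrable functions. They are analytic for ${\rm Im}\,z>0$, continuous for ${\rm Im}\,z\ge0$, and vanish at infinity there. With primes denoting $d/dz$,
\begin{equation}
\label{eq:chain}
B_\ell'=iW_\ell,\qquad A_\ell'+i\eta A_\ell=iB_\ell .
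\end{equation}
Let $Q$ be the open first quadrant, and write $D_f=-if'/f$. Call $f$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $f\ne0$ and $D_f\in Q$ everywhere in $Q$;
\item[(b)] at every real $z>0$ with $z\ne1$, $f'$ has a continuous boundary value, $f\neq0$ and ${\rm Im}\,D_f>0$.
\end{enumerate}

\textit{Step 1: $W=W_\ell$ is admissible.} Put $\Lambda=\ell(\ell+1)$. The transform of $(\partial_x^2+1)(xj_\ell)=\Lambda j_\ell/x$ is
\begin{equation}
W''=\frac{\Lambda W}{z^2-1}.
\end{equation}
In particular $W'$ is continuous up to the positive real axis, except at $z=1$. Write $z=z_1+iz_2$. In $Q$ the function $\sigma=-\Lambda\,{\rm Im}\,(z^2-1)^{-1}$ is positive, and
\begin{equation}
\partial_{z_1}{\rm Im}(W^*W')=-\sigma|W|^2,\qquad \partial_{z_2}{\rm Re}(W^*W')=\sigma|W|^2 .
\end{equation}
The product $W^*W'$ tends to zero along horizontal and vertical rays in $Q$. Integrating along these rays gives ${\rm Im}(W^*W')>0$ and ${\rm Re}(W^*W')<0$, which is (a). The vertical ray may also start at a real $z\ne1$, which gives (b).

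\textit{Step 2: admissibility is inherited.} Suppose that $f$ is admissible, that $f$ and $g$ are continuous on $\overline Q$ and vanish at infinity, and that $g'+i\eta g=if$ with $\eta\ge0$. Starting from $z_0\in Q$, follow the path of steepest descent of $\Phi=e^{i\eta z}f$,
\begin{equation}
\frac{dz}{dt}=\frac{i}{\eta+D_f(z)} .
\end{equation}
The right-hand side lies in $Q$, so the path stays in $z_0+\overline Q$. Along it $d\Phi/dt=-\Phi$, and hence $\Phi=e^{-t}\Phi(z_0)$. Since $\Phi$ vanishes at infinity, the path cannot escape in finite time. Since $\Phi$ has no zeros, the path does go to infinity as $t\to\infty$. Integrating $(e^{i\eta z}g)'=i\Phi$ along it gives the exact formula
\begin{equation}
\label{eq:avg}
\frac{g(z_0)}{f(z_0)}=\int_0^\infty\frac{e^{-t}\,dt}{\eta+D_f(z(t))}.
\end{equation}
This is an average of points of the set $\{1/\zeta:{\rm Re}\,\zeta>\eta,\ {\rm Im}\,\zeta>0\}$. That set is an open half-disc for $\eta>0$ and an open quadrant for $\eta=0$. It is convex, so it contains $g/f$. Therefore $g\ne0$ and $D_g=f/g-\eta\in Q$, which is (a).

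For (b), fix a real $z>0$, $z\ne1$. In a small half-disc about $z$, the function $1/(\eta+D_f)$ is bounded and has imaginary part below some $-\delta<0$. For small $\epsilon$, the path from $z+i\epsilon$ stays in this half-disc for a time $t_0>0$ independent of $\epsilon$. The rest of the path also contributes a negative imaginary part to Eq.~(\ref{eq:avg}). Letting $\epsilon\to0$ gives ${\rm Im}(g/f)\le-\delta(1-e^{-t_0})$ at $z$. Thus $g(z)\ne0$ and ${\rm Im}\,D_g(z)>0$.

Applying step 2 to the two relations~(\ref{eq:chain}) shows that $B_\ell$ and then $A_\ell$ are admissible. On the positive real axis $\partial_z\ln|A_\ell|=-{\rm Im}\,D_{A_\ell}<0$, except possibly at the single point $z=1$. Every nonzero term of Eq.~(\ref{eq:L}) is therefore strictly decreasing in $c_T$.

\medskip
\noindent\textbf{Result 2.} \textit{Under (A1)--(A3) and either (M) or (G), for every finite $\xi>0$, the low-frequency spectrum $L(\xi,c_T)$ is a strictly decreasing function of $c_T$ on $0<c_T<\infty$.}

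\medskip
\noindent\textit{The least possible suppression.}
For real $z\ge1$ we can rotate the contour in $A_\ell$ to $x=iy$, because $|j_\ell(x)|\le e^{|{\rm Im}\,x|}$. In terms of the modified spherical Bessel function $i_\ell>0$,
\begin{equation}
A_\ell=i^{\ell-1}(\eta\mu_0-i\mu_1),\qquad
\mu_j=\int_0^\infty\frac{y^{j-2}\,i_\ell(y)\,e^{-zy}}{\eta^2+y^2}\,dy .
\end{equation}
For $z>1$ set $r_1=\mu_1/\mu_0$ and $r_2=\mu_2/\mu_1$. The Cauchy--Schwarz inequality gives $r_2\ge r_1$, and
\begin{equation}
\label{eq:slope}
-\partial_z\ln|A_\ell|=\frac{\eta^2r_1+r_1^2r_2}{\eta^2+r_1^2}.
\end{equation}
The right-hand side increases with $r_2$. Its derivative with respect to $r_1$ has the sign of $\eta^2-r_1^2+2r_1r_2$, which is positive for $r_2\ge r_1$.

The functions $\psi_\ell=y\,i_\ell$ satisfy $\partial_y(\psi_2\partial_y\psi_\ell-\psi_\ell\partial_y\psi_2)=(\Lambda-6)\psi_\ell\psi_2/y^2\ge0$, and this Wronskian vanishes at $y=0$. So $i_\ell/i_2$ is nondecreasing. Both $r_1$ and $r_2$ are mean values of $y$, and multiplying a weight by a nondecreasing function cannot lower its mean. They are thus smallest for $\ell=2$. Raising first $r_2$ and then $r_1$ shows that the same holds for Eq.~(\ref{eq:slope}). Integrating from $z=1$, we get
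\begin{equation}
\label{eq:quad}
\left|\frac{A_\ell(c_T;\eta)}{A_\ell(1;\eta)}\right|\le\left|\frac{A_2(c_T;\eta)}{A_2(1;\eta)}\right|,\qquad c_T>1 .
\end{equation}

As $\eta\to\infty$ we have $\eta A_\ell\to B_\ell$. From $j_2(x)/x^2=\frac1{16}\int_{-1}^1(1-\mu^2)^2e^{-ix\mu}d\mu$ we find
\begin{equation}
\label{eq:R}
R(z)\equiv\frac{B_2(z)}{B_2(1)}=\frac34\int_{-1}^1\frac{(1-\mu^2)^2}{z-\mu}\,d\mu
=\frac34(z^2-1)^2\ln\frac{z+1}{z-1}+\frac{5z-3z^3}{2}.
\end{equation}
Moreover, for $z\ge1$, $z|B_\ell(z)|=\int_0^\infty e^{-y}\,b_\ell(y/z)\,dy$ with $b_\ell(y)=i_\ell(y)/y^2$. The power series of $b_\ell$ has nonnegative coefficients, so $z|B_\ell(z)|$ is strictly decreasing. Inserting these facts in Eq.~(\ref{eq:L}) gives the inequalities in the next statement.

\medskip
\noindent\textbf{Result 3.} \textit{Assume (A1)--(A3) and $c_T>1$. In case (M), for every finite $\xi>0$,}
\begin{equation}
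\label{eq:boundM}
\frac{L(\xi,c_T)}{L(\xi,1)}\le\left|\frac{A_2(c_T;\xi)}{A_2(1;\xi)}\right|^2<1,
\end{equation}
\textit{and the middle expression tends to $R(c_T)^2$ as $\xi\to\infty$. In case (G) with positive masses,}
\begin{equation}
\label{eq:boundG}
\frac{L(\infty,c_T)}{L(\infty,1)}\le\frac1{c_T^2}.
\end{equation}
\textit{Neither bound can be improved.}

\medskip
The bound~(\ref{eq:boundG}) is approached by slow quanta, for which $U_\lambda\propto1/c_T$. To approach the bound~(\ref{eq:boundM}), take $X=0$ at $\tau=0$, and let $\partial_\tau X$ be a sum of identical lumps with random signs and orientations, placed at Poisson points of density $\nu$. Let the Fourier transform of a lump be
\begin{equation}
\label{eq:lump}
e^{-p^2/2}\,[1+b(p)P_2(\cos\vartheta)]^{1/2}.
\end{equation}
Here $\vartheta$ is measured from the axis of the lump, and $b$ is small, smooth and compactly supported in $p>0$. This state satisfies (A3). The Wick terms of Eq.~(\ref{eq:cov}) are $O(\nu^2)$. The connected term is proportional to $\nu$ and contains only $\ell=0$ and $\ell=2$. For nonzero $b\ge0$ the quadrupole dominates Eq.~(\ref{eq:L}) as $\nu\to0$, and the bound is approached.

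The same states show why we need (M) or (G). Give the field a mass and fix $c_T>1$. The term of order $\nu$ in $L(\infty,c_T)$ is proportional to $|\int dp\,p^2e^{-p^2}b(p)\,vB_2(c_T/v)|^2$. The ratio $B_2(c_T/v)/B_2(1/v)$ is not constant, since it tends to $1/c_T$ as $v\to0$ and to $R(c_T)<1/c_T$ as $v\to1$. A sign-changing $b$ can therefore cancel this term at unit speed without cancelling it at speed $c_T$. For small $\nu$ such a state has $L(\infty,c_T)>L(\infty,1)$.

\medskip
\noindent\textit{The shape of the spectrum.}
Finally we combine the two regimes, for positive $n_a$. The convergence in Eq.~(\ref{eq:L}) holds along every sequence with $k\to0$ and $k/H_*\to\xi$. By compactness, the strict inequalities of Result 2 then hold for $\Omega$ itself on any interval $\xi_0\le k/H_*\le\xi_1$, once $H_*$ is small enough.

For $c_T<1$, $J$ has a positive minimum on $[0,k_{\max}]$. Result 1 and Eq.~(\ref{eq:GR}) then give an enhancement for all $k\ge\xi_1H_*$, if $\xi_1$ is large enough. For $c_T>1$ the same argument applies on compact intervals above $k_{\rm th}$. In case (G) with positive masses, Eq.~(\ref{eq:boundG}) extends the compactness argument to $\xi_0\le\xi\le\infty$. This proves the following.

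\medskip
\noindent\textbf{Result 4.} \textit{Assume (A1)--(A3), either (M) or (G), and $n_a>0$. Fix $c_T\neq1$ and $0<\xi_0<\xi_1<\infty$. For all sufficiently small $H_*$:}
\begin{enumerate}
\item[(i)] \textit{If $c_T<1$, then $\Omega(k,c_T)>\Omega(k,1)$ throughout $\xi_0H_*\le k\le k_{\max}$.}
\item[(ii)] \textit{If $c_T>1$, then $\Omega(k,c_T)<\Omega(k,1)$ for $\xi_0H_*\le k\le\xi_1H_*$. In case (G) with positive masses, the suppression extends up to a wave number $k_0>0$ independent of $H_*$.}
\item[(iii)] \textit{If $c_T>1$, then $\Omega(k,c_T)>\Omega(k,1)$ on any prescribed compact interval above $k_{\rm th}$.}
\end{enumerate}

\section{Summary and discussion}
\label{sec:sum}

We have derived the enhancement for $c_T<1$ and the distortion for $c_T>1$ that Ref.~\cite{Wang} found numerically. The derivation covers every $c_T>0$ and does not depend on the potential that drives the burst. At low frequency each multipole of the energy distribution radiates less as $c_T$ grows, and the quadrupole is the least suppressed. For $c_T=1.1$ the optimal subhorizon ratios are $R^2\simeq0.730$ for massless waves and $c_T^{-2}\simeq0.826$ for massive Gaussian waves. At higher frequency, Cherenkov emission or pair annihilation gives a spectrum of order $H_*$, whereas in GR it is at most of order $H_*^2$.

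These comparisons with GR survive a monotonic return of the speed to one after production has ended. For a free mode $\bar h=ah$ with speed $c(\tau)$, the energy $\mathcal E=|\partial_\tau\bar h|^2+c^2k^2|\bar h|^2$ satisfies
\begin{equation}
\partial_\tau\mathcal E=k^2|\bar h|^2\,\partial_\tau c^2,\qquad
\partial_\tau(\mathcal E/c^2)=|\partial_\tau\bar h|^2\,\partial_\tau c^{-2}.
\end{equation}
The transition thus multiplies the spectrum by a factor between $1$ and $c_T^{-2}$. This can only strengthen parts (i) and (ii) of Result 4, and a bounded factor cannot remove the enhancement in part (iii). The later redshift is the same for all $c_T$.

Our results are asymptotic statements about the model (A1)--(A3). They are not a solution of the fully interacting lattice system, and we have not compared them quantitatively with a simulation. In $\lambda\phi^4$ theory the waves keep scattering after the burst, their effective masses drift, and part of the condensate survives~\cite{Micha}. If scattering is modelled by a decay $e^{-\gamma\tau}$ of the stress fluctuations, $c_T$ in Eq.~(\ref{eq:L}) is replaced by $c_T+i\gamma/k$. Result 2 then still holds, because admissibility was proved in the whole quadrant. We have not treated a general collision term, or the damping of GWs by the medium~\cite{Weinberg04}, which matters near the horizon scale and is also omitted in Ref.~\cite{Wang}. For $c_T>1$, our results leave the sign of the effect open between the low-frequency band and the resonant band.

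\end{document}
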